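# CLOSURE OF GLOBALLY SEMIANALYTIC SETS IN QUASI-STEIN SPACES

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $K$ be any complete, non-trivially valued non-archimedean field and $X$ a rigid quasi-Stein space over $K$ of finite dimension $d$. If a subset of $X$ is defined by finitely many inequalities between global analytic functions, then so is its closure in the canonical topology. Moreover, $(d+1)(d+2)(d+3)/3$ functions always suffice. Neither hypothesis on $X$ can be dropped. The proof does not use resolution of singularities.

## 0. Introduction

Let $K$ be a field which is complete for a non-trivial non-archimedean absolute value. We assume nothing about its characteristic, its residue field or its value group. Rigid spaces over $K$ are understood as in [**BGR**]. The *canonical topology* of a rigid space is generated by its affinoid open subsets, and $\operatorname{cl}(\Sigma)$ denotes the closure of $\Sigma$ in this topology.

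Following KIEHL [**Kie**], a rigid space $X$ is *quasi-Stein* if it has an admissible covering by affinoids $X_0\subset X_1\subset\cdots$ such that each map $\mathcal O(X_{m+1})\to\mathcal O(X_m)$ has dense image. Examples are affinoids, affine spaces, open polydiscs and Drinfeld's symmetric spaces, together with their products and closed subspaces.

A subset $\Sigma$ of a rigid space $X$ is *globally semianalytic* if it is a finite Boolean combination of sets
$$\{\,x\in X\mid |f(x)|\le |g(x)|\,\},\qquad f,g\in\mathcal O(X).$$
It is *described by* $f_1,\dots,f_N$ if it is a Boolean combination of the conditions $|f_i|\le|f_j|$ and $f_i=0$. It is *semianalytic* if it is globally semianalytic on each member of some admissible affinoid covering. The following is known.

**Theorem.** *The closure of a semianalytic set is semianalytic.*

SCHOUTENS [**Sch**] proved this for $K$ algebraically closed of characteristic zero, by embedded resolution. HUBER [**Hub**] proved it in every characteristic. LIPSHITZ and ROBINSON [**LR**] later gave a description of the closure which is uniform in the ground field.

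These results produce a description on each affinoid $X_m$, but that description changes with $m$. A set with such a description on every $X_m$ need not be globally semianalytic, even in the affine plane; see **(5.3)**. Whether finitely many global functions define the closure is therefore a separate question. Its real analytic counterpart is an old problem, solved under compactness assumptions and in low dimension, and reported as open in general in [**ABF**]. We answer the rigid question in every dimension in **(4.4)**.

**Main Theorem.** *Let $X$ be a quasi-Stein space over $K$ of finite dimension $d$, and let $\Sigma\subset X$ be globally semianalytic. Then $\operatorname{cl}(\Sigma)$ is globally semianalytic. It can be described by $(d+1)(d+2)(d+3)/3$ global functions.*

The difficulty is that the boundary of $\Sigma$ may spread over infinitely many irreducible analytic sets, on which elimination theory gives formulas of unbounded length. We overcome it with the following result, proved in **(4.1)**.

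**Locality Theorem.** *Let $X$ be as above. A set $\Sigma\subset X$ is globally semianalytic if and only if, on every irreducible closed analytic subset $Z$, it agrees with a globally semianalytic set outside a proper closed analytic subset of $Z$. Every such set can be described by $(d+1)(d+2)(d+3)/3$ functions, through a formula depending only on $d$.*

The bound is an analogue of BRÖCKER's bounds in real geometry; see [**ABR**]. To our knowledge it is new even for affinoids. We do not determine the optimal number of functions: our lower bound is only $d$.

In the first section we introduce *selectors*, which record with a bounded number of functions which members of a given family have the largest absolute value. In the second section we construct them for families without common zeros. The third section treats arbitrary families, by induction on the dimension of the common zero set. The two theorems are deduced in the fourth section. The last section contains some consequences, and examples showing that the hypotheses on $X$ are needed.

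Several ingredients are borrowed. Summing a family level by level, as in **(1.2)**, is the device used by SCHMITT and VOGEL [**SV**] to save equations. The count in **(1.3)**(iii) is in the spirit of BIERI and GROVES [**BG**]. The description of the closure on an affinoid in **(4.3)** is a version of the blowing up argument of [**Sch**], and we claim no novelty for it.

**0.1. Preliminaries.** Until the end of Section 4, $X$ is quasi-Stein of finite dimension $d$. We put $A=\mathcal O(X)$ and $A_m=\mathcal O(X_m)$. We fix $\varpi\in K$ with $0<|\varpi|<1$ and an algebraic closure $\bar K$. The empty set has dimension $-1$.

The maps $A_{m+1}\to A_m$ are flat, and a coherent sheaf is the same as a compatible system of finite $A_m$-modules. By [**Kie**, Satz 2.4], a coherent sheaf $\mathcal F$ has no higher cohomology, and $\mathcal F(X)$ is dense in $\mathcal F(X_m)$. This has three consequences which we use freely:

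- $\mathcal F(X)$ generates $\mathcal F(X_m)$ over $A_m$.
- Functions on a closed subspace extend to $X$.
- A global section of the ideal sheaf generated by finitely many elements of $A$ is an $A$-linear combination of them.

Closed subspaces are again quasi-Stein. We may thus assume that $X$ is reduced, so that the supremum norm defines the topology of $A_m$. Closed analytic subsets carry their reduced structure.

By [**BGR**, 7.3.4], $X_m$ is a Weierstrass domain in $X_{m+1}$, and by density its defining functions can be taken in $A$. Imposing them one at a time refines the exhaustion. So we may assume that
$$\tag{0.1} X_m=\{\,x\in X_{m+1}\mid |g_m(x)|\le1\,\},\qquad g_m\in A.$$

For irreducible components we refer to [**Con**]. They form a locally finite, hence countable, family. An irreducible closed analytic set $Z$ is equidimensional, and its proper closed analytic subsets have smaller dimension. We write $\mathcal I_Z$ for its ideal sheaf and $\mathfrak p_Z\subset A$ for its prime ideal.

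A *vector* is a finite family $a=(a_\sigma)$ in $A$. A *null family* is a countable family in $A$ tending to zero uniformly on each $X_m$. In both cases we put $\|a\|=\max_\sigma|a_\sigma|$, write $V(a)$ for the common zero set, and for $x\notin V(a)$ put
$$M_a(x)=\{\,\sigma\mid |a_\sigma(x)|=\|a(x)\|\,\}.$$
Any subfamily of a null family is summable in $A$, and a convergent sum of sections of a coherent ideal is a section of it. Any sequence of vectors becomes a null family when each vector is multiplied by a suitable non-zero constant.

We write $(a,b)$ for the concatenation of two vectors and $a\otimes b$ for the vector of all products $a_\sigma b_\tau$. Then $\|a\otimes b\|=\|a\|\,\|b\|$ and $M_{a\otimes b}=M_a\times M_b$. In particular, if $h$ is a tensor product of pairs $(f_j,g_j)$, then $M_h(x)$ tells how each $|f_j(x)|$ compares with $|g_j(x)|$.

**0.2. Lemma.** *Let $\mathcal Q$ be a coherent ideal on $X$.*

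(i) *Given countably many points outside $V(\mathcal Q)$, some global section of $\mathcal Q$ vanishes at none of them.*

(ii) *Some vector of global sections of $\mathcal Q$ has zero set $V(\mathcal Q)$.*

*Proof.* The sections vanishing at one of the given points form a proper closed subspace of the Fréchet space $\mathcal Q(X)$. So (i) follows from Baire's theorem.

For (ii), suppose that each component of $V(q_1,\dots,q_j)$ not contained in $V(\mathcal Q)$ has dimension at most $d-j$. Pick a point outside $V(\mathcal Q)$ on each such component, and let the section $q_{j+1}$ vanish at none of these points. The same property then holds for $j+1$, and we are done after $d+1$ steps. ∎

## 1. Selectors

**1.1. Definition.** A *selector of depth $D$* is a vector $a=(a_\sigma)$ together with *levels* $\lambda(\sigma)\in\{0,\dots,D\}$, such that for every $x\notin V(a)$ the set $M_a(x)$ has exactly one element of least level. We call this element $\sigma(x)$.

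It is a selector *for* a vector $h$ if $V(h)\subset V(a)$ and if, for $x\notin V(a)$, the set $M_h(x)$ depends only on $\sigma(x)$.

**1.2. Lemma.** *Let $(u_\tau)$ be a null family. Give each index a level $\lambda(\tau)\in\{0,\dots,D\}$ and a colour $\chi(\tau)$ from a finite set. Let $a_{l,\chi}$ be the sum of the $u_\tau$ of level $l$ and colour $\chi$, and give $(l,\chi)$ the level $l$.*

*Suppose that $x\notin V(u)$ and that $M_u(x)$ has exactly one element $\tau$ of least level. Then $\|a(x)\|=\|u(x)\|$, and $(\lambda(\tau),\chi(\tau))$ is the only element of least level in $M_a(x)$.*

*Proof.* At $x$, every sum has absolute value at most $\|u(x)\|$. The sum containing $u_\tau$ has exactly one term of that size. The other sums of level at most $\lambda(\tau)$ have none. ∎

We shall build selectors out of monomials. Fix a vector $h=(h_1,\dots,h_N)$ and put
$$\eta_j=\max(|h_j|,\ |\varpi|\,\|h\|).$$
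Call $j$ *large* at $x$ if $|h_j(x)|>|\varpi|\,\|h(x)\|$.

A *comparison* is a pair $\theta=(cT^\beta,c'T^{\beta'})$ of terms of the same positive degree in variables $T_1,\dots,T_N$, with coefficients $c,c'\in A$. We put
$$p_\theta=|c|\,\eta^\beta,\qquad q_\theta=|c'|\,\eta^{\beta'},\qquad v_\theta=\beta-\beta'.$$
A *system* is a finite set $\Theta$ of comparisons containing all the pairs $(T_j,T_k)$ and $(T_j,\varpi T_k)$. Let $X_\Theta$ be the set of points outside $V(h)$ at which no coefficient of $\Theta$ vanishes, and let
$$\rho=\prod_{\theta\in\Theta}\max(p_\theta,q_\theta)^2 .$$

For $x\in X_\Theta$, let $\varepsilon(x)\in\{-1,0,1\}^\Theta$ be the family of signs of the numbers $p_\theta(x)-q_\theta(x)$. It determines $M_h(x)$ and the set of large indices. For any sign vector $\varepsilon$, put
$$L(\varepsilon)=\{\,z\in\mathbb Q^N\mid \langle v_\theta,z\rangle=0\text{ whenever }\varepsilon_\theta=0\,\},\qquad \kappa(\varepsilon)=\dim L(\varepsilon)-1.$$
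Since $L(\varepsilon)$ contains $(1,\dots,1)$, we have $\kappa(\varepsilon)\ge0$. Write $\varepsilon'\preceq\varepsilon$ if $\varepsilon'_\theta\in\{0,\varepsilon_\theta\}$ for all $\theta$. In that case $L(\varepsilon')\subset L(\varepsilon)$, so that $\kappa(\varepsilon')\le\kappa(\varepsilon)$.

**1.3. Lemma.** *Let $\Theta$ be a system.*

(i) *For each sign vector $\varepsilon$ attained on $X_\Theta$ there is $\mu_\varepsilon\in A$ with $|\mu_\varepsilon|\le\rho$ on $X$, such that for $x\in X_\Theta$*
$$\varepsilon(x)=\varepsilon\ \Longrightarrow\ |\mu_\varepsilon(x)|=\rho(x)\ \Longrightarrow\ \varepsilon(x)\preceq\varepsilon .$$

(ii) *There is a vector $f$, whose entries are products of coefficients of $\Theta$, with the following property. If $x,y\in X_\Theta$ satisfy $M_f(x)=M_f(y)$, $\varepsilon(x)\preceq\varepsilon(y)$ and $\kappa(\varepsilon(x))=\kappa(\varepsilon(y))$, then $\varepsilon(x)=\varepsilon(y)$.*

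(iii) *Let $x\in X_\Theta$ and $r\ge0$. Suppose that every set of $r+2$ indices large at $x$ contains the support of a non-zero $v_\theta$ with $p_\theta(x)=q_\theta(x)$. Then $\kappa(\varepsilon(x))\le r$.*

*Proof.* (i) Choose $k$ in the set $M_h$ determined by $\varepsilon$. Put $\hat h_j=h_j$ if $\varepsilon$ makes $j$ large, and $\hat h_j=\varpi h_k$ otherwise. Then $|\hat h_j|\le\eta_j$ everywhere, with equality wherever $\varepsilon(x)=\varepsilon$. Put
$$\mu_\varepsilon=\prod_{\theta}(c\,\hat h^\beta)^{1+\varepsilon_\theta}(c'\hat h^{\beta'})^{1-\varepsilon_\theta}.$$
The inequality and the first implication are clear. If $|\mu_\varepsilon(x)|=\rho(x)$, then $p_\theta^{1+\varepsilon_\theta}q_\theta^{1-\varepsilon_\theta}=\max(p_\theta,q_\theta)^2$ at $x$ for every $\theta$. This means that $\varepsilon(x)\preceq\varepsilon$.

(ii) For each $\theta\in\Theta$ and $\Theta'\subset\Theta$ such that $v_\theta$ is in the span of the $v_{\theta'}$ with $\theta'\in\Theta'$, fix an integral relation $nv_\theta=\sum n_{\theta'}v_{\theta'}$ with $n>0$. On $X_\Theta$ we then have
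$$\tag{1}(p_\theta/q_\theta)^n\prod_{\theta'\in\Theta'}(p_{\theta'}/q_{\theta'})^{-n_{\theta'}}=|R|/|R'|,$$
where $R$ and $R'$ are products of coefficients. Let $f$ be the tensor product of all these pairs $(R,R')$.

Let $x,y$ be as in the statement, and let $\Theta'$ be the set where $\varepsilon(y)$ vanishes. Suppose that $\varepsilon_\theta(x)=0$. Since $L(\varepsilon(x))=L(\varepsilon(y))$, a relation (1) has been fixed for $\theta$ and $\Theta'$. It gives $|R|=|R'|$ at $x$, hence at $y$, and hence $\varepsilon_\theta(y)=0$. So the two sign vectors have the same zeros, and they are equal.

(iii) If $j$ is not large and $k\in M_h(x)$, then $\eta_j=|\varpi|\eta_k$ at $x$, so $z_j=z_k$ on $L(\varepsilon(x))$. Thus $L(\varepsilon(x))$ projects injectively to the large coordinates. If its dimension were at least $r+2$, it would project onto some $r+2$ of them. The hypothesis gives a non-trivial linear relation among these coordinates, a contradiction. ∎

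## 2. Vectors Without Zeros

Let $X_m^{\rm an}$ be the Berkovich spectrum of $A_m$, a compact space, and let $X^{\rm an}$ be the union of the $X_m^{\rm an}$. A subset of $X^{\rm an}$ is called open, and a function continuous, if it is so on every $X^{\rm an}_m$.

We use Abhyankar's inequality for a point $\xi\in X^{\rm an}$ (see [**Ber**, §9.1] or [**Duc**, §1.4]): the residual transcendence degree and the rational rank of $\mathcal H(\xi)/K$ add up to at most $d$. It has two consequences.

First, for $\xi\in X_m^{\rm an}$, let $t_m(\xi)$ be the transcendence degree, over the residue field of $K$, of the residues at $\xi$ of the power-bounded elements of $A_m$. Then
$$t_{m+1}(\xi)\le t_m(\xi)\le d.$$

Second, for any $d+2$ non-zero elements $z_j\in\mathcal H(\xi)$, there is a form $P=\sum c_\beta T^\beta$ over $K$ with
$$\tag{2.1}|P(z)|<\max_\beta|c_\beta z^\beta|.$$
Otherwise the $d+1$ ratios $z_j/z_1$ would carry a generalised Gauss norm, for which the two invariants add up to $d+1$.

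**2.1. Lemma.** *Every $\xi\in X_m^{\rm an}$ has a neighbourhood $U$ in $X_{m+1}^{\rm an}$ such that $t_{m+1}(\xi')<t_m(\xi)$ for all $\xi'\in U\setminus X_m^{\rm an}$.*

*Proof.* Let $y_1,\dots,y_n$ be the images of the variables under a surjection from a Tate algebra onto $A_{m+1}$. By [**BGR**, 6.3.4], every power-bounded element of $A_{m+1}$ is integral over the image of the unit ball of that Tate algebra. So $t_{m+1}$ is the transcendence degree of the residues of the $y_j$.

Put $t=t_m(\xi)$. For each set $I$ of $t$ indices, the residues at $\xi$ of $y_I=(y_j)_{j\in I}$ and $g_m$ are algebraically dependent. Hence there is a non-zero polynomial $Q_I$, all of whose non-zero coefficients have absolute value $1$, with $|Q_I(y_I,g_m)|<1$ at $\xi$. Let $U$ be defined by these strict inequalities.

Let $\xi'\in U\setminus X_m^{\rm an}$, so that $|g_m(\xi')|>1$ by (0.1). Suppose that the residues of some $y_I$ were independent at $\xi'$. Write $Q_I$ as a polynomial in its last variable. Each non-zero coefficient then has absolute value $1$ at $\xi'$, so the leading term dominates and $|Q_I(y_I,g_m)|\ge1$ at $\xi'$. This is a contradiction. ∎

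The next result plays the role of a partition of unity of bounded multiplicity.

**2.2. Proposition.** *Let $\gamma\ge1$ and $\rho_0,\rho_1,\ldots>0$ be continuous functions on $X^{\rm an}$, and let $\Omega_m\supset X_m^{\rm an}$ be open sets. There are $w_m\in A$ such that the functions $\psi_m=|w_m|\rho_m$ tend to zero uniformly on each $X_n^{\rm an}$, and such that at every point $\xi$:*

(a) $\max_m\psi_m(\xi)>\gamma(\xi)$;

(b) *the maximum is attained for at most $d+1$ indices;*

(c) $\xi\in\Omega_m$ *for each of these indices.*

*Proof.* Let $J_m(\xi)$ be the set of $i\le m$ for which $\psi_i(\xi)$ is largest among $\psi_0(\xi),\dots,\psi_m(\xi)$. We choose the $w_m$ inductively, so that $\psi_{m+1}<2^{-m}$ on $X_m^{\rm an}$ and so that every $\xi\in X_m^{\rm an}$ satisfies
$$\tag{1}\max_{i\le m}\psi_i(\xi)>\gamma(\xi),\qquad \xi\in\bigcap_{i\in J_m(\xi)}\Omega_i,\qquad \#J_m(\xi)+t_m(\xi)\le d+1 .$$
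This suffices, because the later $\psi_i$ are less than $1$ on $X_m^{\rm an}$. For $w_0$ take a large constant.

Suppose that $w_0,\dots,w_m$ are chosen. For $\xi'\in X_{m+1}^{\rm an}$ close to a point $\xi\in X_m^{\rm an}$ we have $J_m(\xi')\subset J_m(\xi)$, and the first two conditions of (1) persist at $\xi'$. If moreover $\xi'\notin X_m^{\rm an}$, then **(2.1)** gives
$$\tag{2}\#J_m(\xi')+1+t_{m+1}(\xi')\le d+1 .$$
By compactness there is $R>1$ such that (2) and the first two conditions of (1) hold on the part of $X_{m+1}^{\rm an}$ where $1<|g_m|\le R$.

Put $w_{m+1}=c\,g_m^n$. First choose $c\in K^*$ so small that $|c|\rho_{m+1}<2^{-m}$ on $X_m^{\rm an}$. Then choose $n$ so large that $\psi_{m+1}$ exceeds $\gamma,\psi_0,\dots,\psi_m$ on the part of $X_{m+1}^{\rm an}$ where $|g_m|\ge R$.

We check (1) for $m+1$, recalling that $\Omega_{m+1}\supset X_{m+1}^{\rm an}$. Where $|g_m|\le1$, we have $J_{m+1}=J_m$ and $t_{m+1}\le t_m$. Where $1<|g_m|\le R$, we have $J_{m+1}\subset J_m\cup\{m+1\}$, and (2) applies. Where $|g_m|\ge R$, we have $J_{m+1}=\{m+1\}$ and $t_{m+1}\le d$. ∎

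**2.3. Proposition.** *Let $h$ be a vector with $V(h)=\emptyset$, and let $G$ be a null family. There is a selector $a$ for $h$, of depth $2d$, with $\|a\|\ge\max(1,\|G\|)$.*

*Proof.* The entries of $h$ generate the unit ideal, so they have no common zero on $X^{\rm an}$. Fix $m$ and a set $I$ of $d+2$ indices. At each $\xi\in X_m^{\rm an}$, either $|h_j|<|\varpi|\,\|h\|$ for some $j\in I$, or some form $P$ over $K$ in the variables indexed by $I$ satisfies (2.1) with $z=h(\xi)$. These conditions are open, so finitely many forms suffice on $X_m^{\rm an}$. Having chosen them, let $\Omega_m\supset X_m^{\rm an}$ be the open set where, for every $I$, one of these finitely many conditions holds.

Choose systems $\Theta_0\subset\Theta_1\subset\cdots$ with coefficients in $K^*$, such that $\Theta_m$ contains all pairs of terms of each form chosen for $m$. Write $\rho_m$ and $\varepsilon_m(x)$ for the corresponding objects of Section 1. The function $\rho_m$ is positive and continuous on $X^{\rm an}$.

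The inequality (2.1) forces two distinct terms of $P$ to have the same absolute value. So **(1.3)**(iii) gives $\kappa(\varepsilon_m(x))\le d$ for $x\in X\cap\Omega_m$. Apply **(2.2)** with $\gamma=\max(1,\|G\|)$, and put $\psi=\max_m\psi_m$ and $n=(d+1)!$.

Consider the pairs $(J,\varepsilon)$, where $J\subset\mathbb N$ has between $1$ and $d+1$ elements and $\varepsilon$ is a sign vector for $\Theta_{\max J}$ which is attained on $X$ and has $\kappa(\varepsilon)\le d$. Write $\varepsilon|i$ for the restriction of $\varepsilon$ to $\Theta_i$, and put
$$u_{J,\varepsilon}=\prod_{i\in J}(w_i\,\mu_{\varepsilon|i})^{n/\#J},\qquad \lambda(J,\varepsilon)=(d+1-\#J)+\kappa(\varepsilon)\le2d .$$
The colour of $(J,\varepsilon)$ is the set $M_h$ determined by $\varepsilon$. Since $|u_{J,\varepsilon}|\le\prod_{i\in J}\psi_i^{n/\#J}$, this is a null family, and it is bounded by $\psi^n$.

Let $x\in X$. Let $J_0$ be the set of $i$ with $\psi_i(x)=\psi(x)$, and put $m_0=\max J_0$ and $\varepsilon_0=\varepsilon_{m_0}(x)$. By (b) and (c), the pair $(J_0,\varepsilon_0)$ is one of our indices, and $|u_{J_0,\varepsilon_0}(x)|=\psi(x)^n$.

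Suppose that also $|u_{J,\varepsilon}(x)|=\psi(x)^n$, and put $m=\max J$. Then $J\subset J_0$ and $\varepsilon_m(x)\preceq\varepsilon$. As $\Theta_m\subset\Theta_{m_0}$, we get
$$\kappa(\varepsilon)\ge\kappa(\varepsilon_m(x))\ge\kappa(\varepsilon_0).$$
Hence $\lambda(J,\varepsilon)\ge\lambda(J_0,\varepsilon_0)$, and equality forces $J=J_0$ and $\kappa(\varepsilon)=\kappa(\varepsilon_0)$. The vector $f$ of **(1.3)**(ii) is constant here, so equality also forces $\varepsilon=\varepsilon_0$.

Now **(1.2)** gives a selector for $h$ with $\|a\|=\psi^n\ge\gamma$. ∎

In particular, taking $h=(1)$, every null family is dominated by a finite vector.

## 3. Vectors With Zeros

Let $Z$ be an irreducible closed analytic set. A *tube* around $Z$ is a set
$$\{\,x\in X\mid \|u(x)\|<|w(x)|\,\},$$
where $u$ is a vector with entries in $\mathfrak p_Z$ and $w\in A\setminus\mathfrak p_Z$. The intersection of the tubes given by $(u,w)$ and $(u',w')$ contains the tube given by $((w'u,wu'),ww')$. So finitely many conditions, each valid on some tube, hold together on a tube.

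Suppose that $Z$ is an irreducible component of $V(h)$. Choose a point of $Z$ lying on no other component. By the Nullstellensatz, $\mathcal I_Z^\nu\subset h\mathcal O_X$ at this point for some $\nu\ge1$. The coherent ideal $(h\mathcal O_X:\mathcal I_Z^\nu)$ then has a global section not vanishing there. Thus
$$\tag{3.1} w_0\,\mathcal I_Z^\nu\subset h\mathcal O_X\quad\text{for some }w_0\in A\setminus\mathfrak p_Z .$$

**3.1. Lemma.** *Let $Z$ be an irreducible component of $V(h)$, of dimension $s$.*

(i) *For every $e\ge0$ there is $n\ge1$ with the following property. For each global section $f$ of $\mathcal I_Z^n$ and each $w\notin\mathfrak p_Z$, there is a tube around $Z$ on which $|f|<|w|\,\|h\|^e$ outside $V(h)$.*

(ii) *For every set $I$ of $d-s+1$ indices there is a form $P_I$ over $A$, in the variables indexed by $I$, with $P_I(h)=0$ and with some coefficient outside $\mathfrak p_Z$.*

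*Proof.* (i) Take $n=\nu(e+1)$. By (3.1) we can write $w_0^{e+1}f=\sum_{|\beta|=e+1}G_\beta h^\beta$ with $G_\beta\in A$. The tube $\|G\otimes h\|<|w_0^{e+1}w|$ has the required property.

(ii) Let $\mathfrak q\subset A_m$ be the prime of an irreducible component of a non-empty $Z\cap X_m$. The local ring $(A_m)_{\mathfrak q}$ has dimension at most $d-s$. The analytic spread of an ideal is at most the dimension of the ring [**HS**, §5.1]. So any $d-s+1$ elements of its maximal ideal satisfy a homogeneous relation with a unit coefficient.

Clearing denominators, we get a relation over $A_m$ with a coefficient outside $\mathfrak q$. The relations of that degree form a coherent sheaf, whose sections over $X_m$ are generated by global sections. One of these has a coefficient outside $\mathfrak q$, and so outside $\mathfrak p_Z$. ∎

**3.2. Lemma.** *Let $H$ be a vector, let $Z_i$ be distinct irreducible components of $V(H)$, and let $T_i$ be a tube around $Z_i$. There are a vector $G$ with $\|G\|\ge1$ and a function $w$, vanishing identically on no $Z_i$, such that*
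$$\{\,\|G\otimes H\|<|w|\,\}\subset\bigcup_iT_i .$$

*Proof.* Let $T_i$ be given by $(u_i,w_i)$. Raise $w_i$ and the entries of $u_i$ to the power $\nu$ and multiply them by $w_0$, with $\nu$ and $w_0$ as in (3.1) for $Z_i$ and $H$. This only shrinks $T_i$, and puts the entries of $u_i$ in the ideal generated by $H$. So we may assume that $\|u_i\|\le\|G_i\|\,\|H\|$ for some vector $G_i$.

Choose $k_i\notin\mathfrak p_{Z_i}$ vanishing on all the other $Z_{i'}$, and scale so that the $k_iG_i$ and the $k_iw_i$ form null families. Put $w=\sum k_iw_i$. It restricts to $k_iw_i$ on $Z_i$. By **(2.3)** there is a vector $G$ with $\|G\|\ge1$ and $\|G\|\ge\|k_iG_i\|$ for all $i$.

If $\|G\otimes H\|<|w|$ at $x$, choose $i$ with $|k_iw_i|\ge|w|$ at $x$. Then $\|k_iu_i\|<|k_iw_i|$ at $x$, so $x\in T_i$. ∎

Define $D_{-1}=2d$ and $D_s=D_{s-1}+d-s-1$ for $0\le s\le d-1$. Then $D_{d-1}=d(d+3)/2$.

**3.3. Theorem.** *Let $-1\le s\le d-1$, and let $h$ be a vector with $\dim V(h)\le s$. There is a selector $a$ for $h$, of depth $D_s$, with $\dim V(a)\le s$.*

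*Proof.* We use induction on $s$, the case $s=-1$ being **(2.3)**. Let $s\ge0$, and put $r=d-s-1$ and $D'=D_{s-1}$. Let $Z_i$ be the components of $V(h)$ of dimension $s$, with ideal sheaves $\mathcal I_i$ and primes $\mathfrak p_i$. If there are none, the induction hypothesis applies directly.

*Step 1. One component.* Fix $i$. Take the forms $P_I$ of **(3.1)**(ii) for $Z_i$, where $\#I=r+2$. Let $\Theta$ be the smallest system containing, for each $I$, all pairs of terms of $P_I$ with coefficients outside $\mathfrak p_i$. Let $f$ be the vector of **(1.3)**(ii). Its entries lie outside $\mathfrak p_i$.

By **(0.2)**(i), choose $q\in\mathfrak p_i$ vanishing identically on no other $Z_{i'}$. Then $\dim V(f,h,q)\le s-1$. By induction there is a selector $a^i$ for $(f,h,q)$, of depth $D'$, with $\dim V(a^i)\le s-1$. In particular, some entry of $a^i$ lies outside $\mathfrak p_i$.

Choose a tube $T_i^0$ around $Z_i$ on which:

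- $a^i\ne0$, and no coefficient of $\Theta$ vanishes;
- $\|(h,q)\|<\|f\|$;
- $|c|<|c'|\,|\varpi|^{\deg P_I}$ whenever $c\in\mathfrak p_i$ and $c'\notin\mathfrak p_i$ are coefficients of the same $P_I$.

Put $U_i=T_i^0\setminus V(h)$ and let $x\in U_i$. By the second condition, the index $\sigma(x)$ selected by $a^i$ determines $M_f(x)$.

Suppose that all indices in $I$ are large at $x$. As $P_I(h)=0$, two distinct terms of $P_I(h)$ have maximal absolute value at $x$. By the third condition, their coefficients lie outside $\mathfrak p_i$. Hence $\kappa(\varepsilon(x))\le r$, by **(1.3)**(iii).

For $0\le l\le D'$, $0\le\kappa\le r$ and a set $\chi$ of indices of $h$, put
$$b^i_l=\sum_{\lambda(\sigma)=l}a^i_\sigma,\qquad B^i_{l,\kappa,\chi}=\sum a^i_\sigma\,\mu_\varepsilon .$$
The second sum runs over the distinct pairs $(\sigma,\varepsilon)=(\sigma(y),\varepsilon(y))$, with $y\in U_i$, for which $\lambda(\sigma)=l$, $\kappa(\varepsilon)=\kappa$ and $M_h(y)=\chi$. The index sets of $b^i$ and $B^i$ do not depend on $i$. We call $\kappa$ the *label* of $(l,\kappa,\chi)$.

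By **(1.2)** with a single colour, $V(b^i)=V(a^i)$, and the least element of $M_{b^i}(x)$ is $\lambda(\sigma(x))$.

At $x\in U_i$, every term $a^i_\sigma\mu_\varepsilon$ is bounded by $\|a^i\|\rho$, and the term $(\sigma(x),\varepsilon(x))$ attains this bound. Any term attaining it has $\sigma\in M_{a^i}(x)$ and $\varepsilon(x)\preceq\varepsilon$, so that $\kappa(\varepsilon)\ge\kappa(\varepsilon(x))$.

Suppose that such a term comes from $y\in U_i$, and that $\lambda(\sigma)=\lambda(\sigma(x))$ and $\kappa(\varepsilon)=\kappa(\varepsilon(x))$. Then $\sigma(y)=\sigma(x)$, so $M_f(y)=M_f(x)$, and **(1.3)**(ii) gives $\varepsilon=\varepsilon(x)$. It follows that $\|B^i\|=\|a^i\|\rho$ on $U_i$, and that the following holds there.

$(*)$ *Let $l(x)$ be the least element of $M_{b^i}(x)$. Among the elements of least label in $M_{B^i}(x)$, exactly one has first coordinate $l(x)$. Its third coordinate is $M_h(x)$.*

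Finally, $\eta_j\ge|\varpi|\,\|h\|$ for all $j$. So there are $w_i\notin\mathfrak p_i$ and $e_i\ge0$ with
$$\tag{1}\|B^i\|\ge|w_i|\,\|h\|^{e_i}\quad\text{on }U_i .$$
Note also that $B^i$ vanishes on $V(h)$, since $\rho$ does.

*Step 2. Gluing the components.* Let $n_i$ be given by **(3.1)**(i) for $Z_i$ and $e_i$. By **(0.2)**(i), choose a global section $k_i\notin\mathfrak p_i$ of the coherent ideal $\bigcap_{i'\ne i}\mathcal I_{i'}^{n_{i'}}$. After scaling, the sums
$$b=\sum_ik_ib^i,\qquad B=\sum_ik_iB^i$$
converge. The vector $b$ vanishes identically on no $Z_i$.

By **(0.2)**(ii), there is a vector $B'$ of sections of $h\mathcal O_X\cap\bigcap_i\mathcal I_i^{n_i}$ with $V(B')=V(h)$. Put $C=(B,B')$, so that $V(C)=V(h)$. Give the indices of $B'$ the label $0$.

The entries of $B-k_iB^i$ and of $B'$ are sections of $\mathcal I_i^{n_i}$. The entries of $b-k_ib^i$ and of $h$ lie in $\mathfrak p_i$, while some entry of $k_ib^i$ does not. By (1) and **(3.1)**(i), there is a tube $T_i\subset T_i^0$ around $Z_i$ such that
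$$\|(B-k_iB^i,B')\|<\|k_iB^i\|,\qquad \|(b-k_ib^i,h)\|<\|k_ib^i\|$$
on $T_i\setminus V(h)$. On this set we therefore have $M_C=M_{B^i}$ and $M_{(b,h)}=M_{b^i}$. So $(*)$ holds on $\bigcup_iT_i\setminus V(h)$, with $C$ and $(b,h)$ in place of $B^i$ and $b^i$.

*Step 3. Leaving the tubes.* Put $H=h\otimes C$, so that $V(H)=V(h)$. Take $G$ and $w$ from **(3.2)**, and put
$$T=\{\,\|G\otimes H\|<|w|\,\},\qquad h'=(G\otimes H,\,w)\otimes(b,h).$$
The set $V(h')=V(h)\cap(V(w)\cup V(b))$ contains no $Z_i$, so it has dimension at most $s-1$. By induction there is a selector $a'$ for $h'$, of depth $D'$, with $\dim V(a')\le s-1$. Write $\lambda'$ for its levels and $\sigma'(x)$ for the selected index.

For $x\notin V(a')\cup V(h)$ we define a set $E(x)$ of indices of $C$. If $x\in T$, it consists of the indices of $B$ with first coordinate $l(x)$. If $x\notin T$, it has one element: the first, in some fixed order, of the elements of least label in $M_C(x)$. In both cases, exactly one element $j(x)$ of $E(x)$ is an element of least label in $M_C(x)$. For $x\in T$ this is $(*)$.

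The set $M_{h'}(x)$ tells whether $x\in T$. If $x\in T$, it determines $l(x)$. If $x\notin T$, it determines $M_H(x)$, and hence both $M_C(x)$ and $M_h(x)$. So $E(x)$ depends only on $\sigma'(x)$, and we write it as $E(\sigma'(x))$. Using $(*)$ again, we see that the pair $(\sigma'(x),j(x))$ determines $M_h(x)$.

Let $a$ be the vector of the products $a'_\sigma C_j$, where $\sigma$ runs over the values of $\sigma'(x)$ just considered and $j\in E(\sigma)$. Give $(\sigma,j)$ the level $\lambda'(\sigma)$ plus the label of $j$. This is at most $D'+r=D_s$.

At $x\notin V(a')\cup V(h)$, the entry $(\sigma'(x),j(x))$ has the largest possible absolute value, namely $\|a'\|\,\|C\|\neq0$. Any entry $(\sigma,j)$ of this size has $\sigma\in M_{a'}(x)$ and $j\in M_C(x)$. Its level is therefore at least that of $(\sigma'(x),j(x))$. Equality forces first $\sigma=\sigma'(x)$ and then $j=j(x)$.

Thus $a$ is a selector for $h$, and $V(a)=V(a')\cup V(h)$ has dimension at most $s$. ∎

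## 4. Closure of Globally Semianalytic Sets

**4.1. Theorem.** *For $\Sigma\subset X$, the following are equivalent.*

(a) *$\Sigma$ is globally semianalytic.*

(b) *For each irreducible closed analytic $Z\subset X$ there is a closed analytic $Z'\subsetneq Z$ such that $\Sigma$ agrees on $Z\setminus Z'$ with a globally semianalytic set.*

(c) *There are vectors $f^{(d)},\dots,f^{(0)}$ with no common zero, where $f^{(j)}$ has length $(j+1)(j+2)$, which describe $\Sigma$ by the following rule. Given $x$, take the first of these vectors which does not vanish at $x$. Then $x\in\Sigma$ if and only if its first entry of maximal absolute value at $x$ is in an odd position.*

*The total number of functions in* (c) *is $(d+1)(d+2)(d+3)/3$.*

*Proof.* Only (b) $\Rightarrow$ (c) needs proof. Starting from $Y_d=X$, we construct $f^{(j)}$ and $Y_{j-1}=Y_j\cap V(f^{(j)})$, so that $\dim Y_{j-1}\le j-1$ and so that $f^{(j)}$ decides membership in $\Sigma$ on $Y_j\setminus Y_{j-1}$ by the stated rule.

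Let $Z_i$ be the components of $Y_j$ of dimension $j$, and take $Z_i'$ from (b). On $Z_i\setminus Z_i'$, the set $\Sigma$ is a Boolean combination of finitely many inequalities $|f|\le|g|$. Discard those for which $f$ and $g$ both vanish on $Z_i$, since they always hold. Let $h$ be the tensor product of the remaining pairs $(f,g)$, restricted to $Z_i$; if none remain, let $h=(1)$. Then $\dim V(h)\le j-1$, and outside $V(h)$ the set $M_h$ determines the truth value of the Boolean combination.

Apply **(3.3)** to the quasi-Stein space $Z_i$. We obtain a selector for $h$ of depth $j(j+3)/2$, whose zero set is a proper subset of $Z_i$. Colour each index "in" or "out", according to the truth value at the points where it is selected; colour the remaining indices arbitrarily.

Form the sums of **(1.2)**, and list them by increasing level, with "in" before "out" at each level. The resulting vector $F^i$ has length $j(j+3)+2=(j+1)(j+2)$. It is not identically zero, and it decides membership in $\Sigma$ on $Z_i\setminus(Z_i'\cup V(F^i))$. Extend it to $X$.

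Choose $k_i\notin\mathfrak p_{Z_i}$ vanishing on $Z_i'$ and on all other components of $Y_j$, scaled so that
$$f^{(j)}=\sum_ik_iF^i$$
converges. This vector equals $k_iF^i$ on $Z_i$, and it vanishes on the components of $Y_j$ of smaller dimension. So it has the required properties.

Since $Y_{-1}=\emptyset$, we obtain (c). The count is $\sum_{j=0}^d(j+1)(j+2)$. ∎

Condition (b) holds in particular if, for every $m$, the set $\Sigma$ agrees with a globally semianalytic set outside a closed analytic set disjoint from $X_m$. This is the form in which we apply it.

Let $T=(T_1,\dots,T_r)$, and let $\mathcal J_m\subset A_m[T]$ be ideals with $\mathcal J_m=\mathcal J_{m+1}A_m[T]$. Let $\Delta\subset\bar K^r$ be a finite Boolean combination of sets $\{|P|\le|Q|\}$ with $P,Q\in K[T]$. Write $\pi(\mathcal J,\Delta)$ for the set of $x\in X$ such that, for $x\in X_m$, the polynomials $P(x,T)$ with $P\in\mathcal J_m$ have a common zero in $\Delta$. This does not depend on $m$, nor on the $K$-embedding of the residue field of $x$ in $\bar K$.

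**4.2. Proposition.** *The set $\pi(\mathcal J,\Delta)$ is globally semianalytic.*

*Proof.* By flatness, the polynomials of degree at most $e$ in the $\mathcal J_n$ form a coherent sheaf, for each $e$. Fix $m$. It follows that $\mathcal J_m$ is generated by finitely many $P_1,\dots,P_k\in A[T]$ which lie in every $\mathcal J_n$. Put
$$\mathfrak a_n=\{\,a\in A_n\mid a\mathcal J_n\subset(P_1,\dots,P_k)A_n[T]\,\}.$$
Each $\mathcal J_n$ is finitely generated, so by flatness the $\mathfrak a_n$ form a coherent ideal. Its zero set $W$ is disjoint from $X_m$.

A point $x\notin W$ lies in $\pi(\mathcal J,\Delta)$ exactly when $P_1(x,T),\dots,P_k(x,T)$ have a common zero in $\Delta$. By quantifier elimination for algebraically closed valued fields [**Rob**], [**Wei**], this is a Boolean combination of inequalities between polynomials in the coefficients of the $P_l$. These coefficients lie in $A$, so **(4.1)** applies. ∎

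Every globally semianalytic set is a finite union of sets of the form
$$\tag{4.1}\Sigma=\{\,e_1=\dots=e_b=0,\ \ \ell_j\ne0,\ \ |f_j|\diamond_j|\ell_j|\ \ (1\le j\le r)\,\},$$
where all functions are in $A$ and each $\diamond_j$ is $\le$ or $<$. For such a set put $\ell=\prod\ell_j$ and $\Delta=\{\,t\in\bar K^r\mid |t_j|\diamond_j1\text{ for all }j\,\}$. Let $\mathcal J_m$ be the kernel of
$$A_m[T]\longrightarrow \big(A_m/(e_1,\dots,e_b)\big)[1/\ell],\qquad T_j\longmapsto f_j/\ell_j .$$
These ideals are compatible, by flatness.

**4.3. Lemma.** *With this notation, $\operatorname{cl}(\Sigma)=\pi(\mathcal J,\Delta)$.*

*Proof.* Let $x\in X_m\cap\operatorname{cl}(\Sigma)$. Choose an ultrafilter on $\Sigma\cap X_m$ converging to $x$, and embed the residue field of each point in $\bar K$. In the corresponding ultrapower of $\bar K$, take the ring of elements of bounded absolute value, and divide by its maximal ideal of infinitesimals. The quotient $L$, with the image of the valuation ring of the ultrapower, is a valued field extending $\bar K$.

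Evaluation at the points of $\Sigma$, with $T_j\mapsto f_j/\ell_j$, defines a $K$-homomorphism $\varphi\colon A_m[T]\to L$. It kills $\mathcal J_m$. It also kills the maximal ideal of $x$, because the ultrafilter converges to $x$. Moreover $|\varphi(T_j)|\diamond_j1$ for all $j$. So the polynomials $P(x,T)$, for $P\in\mathcal J_m$, have a common zero over $L$ satisfying the inequalities of $\Delta$. By model completeness [**Rob**], they have one over $\bar K$.

Conversely, let $t\in\Delta$ be a common zero over $x\in X_m$, and let $U\subset X_m$ be an affinoid subdomain containing $x$. The pair $(x,t)$ defines a point of
$$Y=\operatorname{Sp}\big(A_m\langle T\rangle/\mathcal J_mA_m\langle T\rangle\big).$$
This point lies in an affinoid subdomain $Y'$ which maps into $U$ and on which $|T_j|\diamond_j1$ for all $j$.

By construction $\ell$ is a non-zero-divisor in $A_m[T]/\mathcal J_m$. The ring $\mathcal O(Y')$ is non-zero and flat over that ring, so $\ell$ is not nilpotent in it. Hence $\ell\ne0$ at some point of $Y'$. Since $\mathcal J_m$ contains the $e_i$ and the $\ell_jT_j-f_j$, this point maps into $\Sigma\cap U$. ∎

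**4.4. Theorem.** *If $\Sigma\subset X$ is globally semianalytic, then so is $\operatorname{cl}(\Sigma)$. It can be described by $(d+1)(d+2)(d+3)/3$ global functions.*

*Proof.* Closure commutes with finite unions, so for the first assertion we may take $\Sigma$ as in formula (4.1). Then **(4.3)** and **(4.2)** apply. The bound follows from **(4.1)**. ∎

## 5. Boundaries and Examples

**5.1. Corollary.** *Let $X$ be a quasi-Stein space of finite dimension. The following sets are globally semianalytic:*

(i) *the interior and the boundary of a globally semianalytic set;*

(ii) *a union $\bigcup_i\Sigma_i$ of globally semianalytic sets $\Sigma_i\subset Z_i$, where the $Z_i$ are closed analytic and each $X_m$ meets only finitely many of them;*

(iii) *the image of a globally semianalytic set $\Sigma\subset Y$ under a finite map $\varphi\colon Y\to X$.*

*Proof.* Part (i) follows from **(4.4)** by taking complements.

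For (ii), fix $m$. The $Z_i$ which miss $X_m$ have a closed analytic union, and outside it our union is finite. So **(4.1)** applies.

For (iii), fix $m$. Choose $t_1,\dots,t_r\in\mathcal O(Y)$ which include the functions defining $\Sigma$ and which generate $\mathcal O(\varphi^{-1}X_m)$ as an $A_m$-module. Then $\Sigma=t^{-1}(\Delta)$ for some $\Delta$ as in **(4.2)**. Let $\mathcal J_n$ be the kernel of the map $A_n[T]\to\mathcal O(\varphi^{-1}X_n)$ given by $t$.

The cokernel of $t\colon\mathcal O_X^r\to\varphi_*\mathcal O_Y$ has closed analytic support, disjoint from $X_m$. Outside this support, $\varphi(\Sigma)$ agrees with $\pi(\mathcal J,\Delta)$. Now apply **(4.2)** and **(4.1)**. ∎

**5.2. Lemma.** *The origin of the closed polydisc of dimension $n$ cannot be described by fewer than $n$ functions.*

*Proof.* Suppose that $f_1,\dots,f_N$ describe it, with $N<n$. Those $f_i$ which do not vanish at the origin have constant absolute value near it. The others have a common zero set of positive dimension at the origin. So there are other points at which all the $|f_i|$ take the same values as at the origin, a contradiction. ∎

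Thus the optimal number of functions in the Main Theorem lies between $d$ and $(d+1)(d+2)(d+3)/3$.

**5.3. Examples.** (1) *Finite dimension is needed.* Let $X$ be the disjoint union, over $n\ge1$, of the affinoids
$$\operatorname{Sp}K\langle S_1,\dots,S_n,T_1,\dots,T_n\rangle/(S_iT_j\mid 1\le i,j\le n).$$
This space is quasi-Stein. The closure of $\{S_1\ne0\}$ is the union of the polydiscs $\{T=0\}$. For every $n$, it meets the $n$-dimensional polydisc $\{S=0\}$ in the origin alone. By **(5.2)** it is not globally semianalytic.

(2) *The quasi-Stein hypothesis cannot be dropped, even for smooth quasi-compact surfaces.* Let $X$ be the blowing up of $\operatorname{Sp}K\langle S,T\rangle$ at the origin, with exceptional line $E$. Global functions are constant on $E$, so a globally semianalytic set either contains $E$ or misses it. But the closure of $\{|S|<|T|\}$ meets $E$ in the open disc $|S/T|<1$.

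(3) *Condition* (b) *of* **(4.1)** *cannot be replaced by a condition on each $X_m$.* In the affine plane, let
$$\Sigma=\bigcup_{n\ge1}\{\,T=\varpi^nS,\ |S|=|\varpi|^{-n}\,\}.$$
On every polydisc this set is defined by finitely many polynomial inequalities, and it has empty interior.

Suppose that it were globally semianalytic. Membership in $\Sigma$ would be locally constant outside the zero set of the product $F$ of the non-zero functions in a description. So $F$ would vanish on $\Sigma$, and hence on all the lines $T=\varpi^nS$. Every homogeneous part of $F$ would then be zero, which is absurd.
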